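\documentclass[10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{cons}[subsubsection]{Construction}
\newtheorem{nota}[subsubsection]{Notation}
\newtheorem{recollect}[subsubsection]{Recollections}
\theoremstyle{remark}
\newtheorem{obs}[subsubsection]{Observation}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\uC}{\underline{\mathcal{C}}}
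\newcommand{\uD}{\underline{\mathcal{D}}}
\newcommand{\spc}{\mathcal{S}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cc}{^{\mathrm{cc}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\RMod}{RMod}
\DeclareMathOperator*{\colim}{colim}

\title{\LARGE Parametrised Presentability from a Single Fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By work of Hilman and of Martini--Wolf, a cocomplete parametrised $\infty$-category is presentable precisely when all of its fibres are. We determine which fibres have to be inspected. For an object $X$ of an arbitrary $\infty$-topos $\B$, we give a necessary and sufficient condition for the single fibre over $X$ to detect presentability. The same condition is necessary and sufficient for presentable $\B$-categories to be the modules over the convolution category $\B_{/X\times X}$. We prove equally sharp criteria for pointed and for stable categories, and make them explicit for finite groups and tori. We also characterise the $\infty$-topoi for which presentable $\B$-categories are just $\B$-modules, and show that these need not be generated, or even covered, by subterminal objects.
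\end{abstract}

\tableofcontents

\section{Introduction}

A category parametrised over a small $\infty$-category $\T$ is a functor $\T\op\to\widehat{\mathrm{Cat}}_\infty$. The motivating case of \cite{BDGNS} is the orbit category $\mathcal O_G$ of a finite group, where such a functor records a category of $H$-equivariant objects for each subgroup $H\leq G$. More generally, one can parametrise over an $\infty$-topos $\B$ by using sheaves of $\infty$-categories on $\B$. The choice $\B=\PSh(\T)$ gives back $\T$-categories.

The basic structure theorem for presentability in this setting is Hilman's straightening characterisation \cite[Thm.~A]{Hil}, proved for orbital $\T$, and established over every $\infty$-topos by Martini and Wolf \cite[Thm.~A]{MW2}. It says that a parametrised category is presentable if and only if it is cocomplete in the parametrised sense and \emph{every} fibre is presentable. Martini and Wolf also showed \cite[Thm.~B]{MW2} that the $\B$-modules in $\PrL$ embed fully faithfully into the category $\PrL(\B)$ of presentable $\B$-categories, and that this embedding is an equivalence if $\B$ is generated under colimits by subterminal objects.

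In this paper we sharpen both theorems by finding out exactly which fibres are needed. A set of fibres amounts to the one fibre over a coproduct, so the question concerns a single object $X\in\B$. Call a map $p\colon P\to A$ \emph{weakly constant over $X$} if there is a map $P\to X$ for which the two composites
\[
p\circ\pr_1,\ p\circ\pr_2\colon P\times_XP\longrightarrow A
\]
are homotopic. No higher coherence is required. Call $X$ a \emph{weak bound} if every object of $\B$ is covered by maps which are weakly constant over $X$.

\begin{alphThm}[One-fibre characterisation of parametrised presentables, full version in Theorem \ref{main}]\label{thmA}
For an object $X$ of an $\infty$-topos $\B$, the following are equivalent.
\begin{enumerate}
\item[(1)] $X$ is a weak bound.
\item[(2)] A cocomplete $\B$-category $\uC$ is presentable if and only if the $\infty$-category $\uC(X)$ is presentable.
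\item[(3)] A functor in $\PrL(\B)$ is an equivalence if and only if it is so on the fibre over $X$.
\item[(4)] The functor $\uC\mapsto\uC(X)$ lifts to an equivalence
\[
\PrL(\B)\simeq\RMod_{\B_{/X\times X}}(\PrL),
\]
where $\B_{/X\times X}$ is monoidal under composition of spans.
\end{enumerate}
\end{alphThm}

The coproduct of any set of generators is a weak bound, and for $X=\coprod_{t\in\T}t$ statement (2) is the straightening characterisation. In particular, (4) describes presentable $\B$-categories, for every $\B$, as ordinary presentable $\infty$-categories with an action; no Beck--Chevalley conditions remain. The full version also gives necessary and sufficient conditions for (2)--(4) to hold among pointed $\B$-categories and among fibrewise stable ones.

To state what this means for $\T$-categories, say that a set $S$ of objects of $\T$ \emph{detects presentability} in a class of $\T$-cocomplete $\T$-categories if every member of the class whose fibres over $S$ are presentable is $\T$-presentable.

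\begin{alphThm}[The necessary fibres, \S\ref{sec:bases}]\label{thmB}
Let $\T$ be a small $\infty$-category and $S$ a set of objects.
\begin{enumerate}
\item[(1)] $S$ detects presentability for all $\T$-cocomplete $\T$-categories if and only if each $t\in\T$ has a map to some $s\in S$ such that the two projections $t\times_st\to t$ are homotopic.
\item[(2)] If $\T$ is atomic orbital, then $S$ detects presentability for pointed categories if and only if it does so for fibrewise stable ones, if and only if each $t\in\T$ has a map to some $s\in S$.
\item[(3)] If $\T$ is the orbit category of a torus $G$, then in each of the three classes $S$ detects presentability if and only if each closed subgroup of $G$ has finite index in some $K$ with $G/K\in S$.
\end{enumerate}
\end{alphThm}

For a finite group $G$ this is a dichotomy. In general no orbit can be omitted from Hilman's criterion. On the other hand, a \emph{pointed} $G$-cocomplete $G$-category is $G$-presentable as soon as its fibre over $G/G$ is presentable, and pointed $G$-presentable categories are the modules in $\PrL$ over pointed $G$-spaces.

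The case $X=1$ settles the range of validity of the second theorem of Martini and Wolf.

\begin{alphThm}[Modules over the base, Theorems \ref{affine} and \ref{exotic}]\label{thmC}
The embedding $\Mod_\B(\PrL)\hookrightarrow\PrL(\B)$ is an equivalence if and only if $1\in\B$ is a weak bound. If $\B$ is a presheaf $\infty$-topos, or is generated under colimits by truncated objects, this holds if and only if $\B$ is generated under colimits by subterminal objects. In general it does not even imply that every object is covered by subterminal objects.
\end{alphThm}

We briefly describe the method. Weak constancy of $p$ says that the tautological object of the free presentable $\B$-category on $A$ becomes, over $P$, a retract of an object pulled back from $X$. By universality the same then holds for all objects of all cocomplete $\B$-categories, and this controls every fibre in terms of the fibre over $X$. For the converse we build an endofunctor which measures the failure of this retraction property and is trivial over $X$. Its coalgebras give the required counterexamples. The last assertion of Theorem \ref{thmC} comes from a tower of $\infty$-connected sheaves on an infinite product of projective spaces.

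\medskip
\textbf{Outline of paper.} In \S\ref{sec:prelim} we collect the background and set up the free presentable categories. Weak bounds and their pointed and stable variants are introduced in \S\ref{sec:bounds}. The main theorem is proved in \S\ref{sec:main}, and \S\ref{sec:applications} contains the proofs of Theorems \ref{thmB} and \ref{thmC}.

\medskip
\textbf{Conventions and assumptions.} From here on, ``category'' and ``topos'' mean $\infty$-category and $\infty$-topos. We fix Grothendieck universes $\mathbf U\in\mathbf V$, whose elements are called small and large, respectively. Throughout, $\B$ is an arbitrary topos with terminal object $1$. An object is $m$-connected if its $m$-truncation is terminal.

\medskip
\textbf{Related work.} We use the characterisation of \cite{Hil,MW2} as an input. The implication (1)$\Rightarrow$(4) of Theorem \ref{thmA} is a higher analogue of the description of internal sup-lattices as modules, due to Joyal--Tierney \cite{JT} over a locale and to Pitts \cite{Pit} over a Grothendieck $1$-topos; see \cite{Mes} for the version using relations on a bound. For finite $G$, Hilman and Ramzi prove in an appendix to \cite{HR} that presentable $G$-stable categories are the $\Sp_G$-modules in $\PrL$. Our statement for pointed $G$-categories assumes neither stability nor semiadditivity. The splitting of the diagonal behind it also underlies \cite{BDS}. Theorem \ref{thmC} is an unstable form of Gaitsgory's $1$-affineness \cite{Gai}, which for linear local systems on a space was characterised by a monadicity condition in \cite{PPS}. Weakly constant maps come from homotopy type theory \cite{KECA}, where iterating them and forming joins are familiar devices \cite{vD,Rij}. The cup product obstruction in \S\ref{sec:exotic} is that of Schwarz \cite{Sch}.

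\section{Preliminaries: categories over a topos}\label{sec:prelim}

\subsection{Recollections: cocompleteness and presentability}

\begin{recollect}[$\B$-categories]\label{Bcats}
A \emph{$\B$-category} is a functor $\uC\colon\B\op\to\widehat{\mathrm{Cat}}_\infty$ sending small colimits to limits. We call $\uC(Y)$ the fibre over $Y$ and write $f^*$ for restriction along $f$. If $\B$ is a localisation of $\PSh(\T)$, then restriction to $\T$ embeds $\B$-categories fully faithfully into $\T$-categories. This is an equivalence when $\B=\PSh(\T)$.

A $\B$-category is \emph{cocomplete} if its fibres have small colimits, each $f^*$ preserves these and has a left adjoint $f_!$, and the Beck--Chevalley map is invertible for every pullback square in $\B$. A $\B$-functor between cocomplete $\B$-categories is \emph{cocontinuous} if it preserves colimits fibrewise and commutes with all $f_!$. For $\B=\PSh(\T)$ these are the usual notions for $\T$-categories; see \cite{MW1} and \cite[\S2]{CLL}.
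\end{recollect}

\begin{thm}[Straightening characterisation, {\cite[Thm.~A]{Hil}, \cite[Thm.~A]{MW2}}]\label{known}
A $\B$-category is presentable if and only if it is cocomplete and all its fibres are presentable.
\end{thm}

The category $\PrL(\B)$ of presentable $\B$-categories and cocontinuous functors has small colimits, and they are computed as limits along the right adjoints \cite[\S2.4]{MW2}. Hence each evaluation functor $\PrL(\B)\to\PrL$ preserves small colimits.

\begin{recollect}[Covers and descent]\label{descent}
A \emph{cover} of $A$ is a small family of maps $P_i\to A$ such that $\coprod_iP_i\to A$ is an effective epimorphism. Suppose that all members of a cover have some property which is stable under precomposition. Then $A$ is the colimit of a small diagram of maps $p_\alpha\colon P_\alpha\to A$ with that property, namely the iterated fibre products $P_{i_0}\times_A\cdots\times_AP_{i_n}$. For a cocomplete $\uC$ and $x,y\in\uC(A)$, the equivalence $\uC(A)\simeq\lim_\alpha\uC(P_\alpha)$ gives
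\begin{equation}\label{eq:descent}
\Map(x,y)\simeq\lim_\alpha\Map(p_\alpha^*x,p_\alpha^*y),\qquad x\simeq\colim_\alpha\,p_{\alpha!}p_\alpha^*x.
\end{equation}
\end{recollect}

\subsection{Coefficients and free categories}

\begin{nota}[Types]
The letter $\V$ denotes one of $\spc$, $\spc_*$, $\Sp$. A category with small colimits is \emph{of type $\V$} if it is arbitrary, pointed, or stable, respectively. In such a category we write $\Hom(x,y)$ for the (possibly large) mapping space, pointed mapping space, or mapping spectrum. If $\mathcal C$ is of type $\V$, then evaluation at the unit is an equivalence $\Fun\cc(\V,\mathcal C)\simeq\mathcal C$, where $\Fun\cc$ denotes functors preserving small colimits. A cocomplete $\B$-category is of type $\V$ if all its fibres are. We write $\PrL_\V(\B)\subseteq\PrL(\B)$ for the presentable ones.
\end{nota}

\begin{cons}[Tensors and cotensors]\label{tensors}
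Let $\W$ be a category with small colimits. We apply the $2$-functors $\W\otimes-$ and $\Fun\cc(\W,-)$ of \cite[\S4.8.1]{HA} fibrewise to a cocomplete $\B$-category $\uC$. They preserve the adjunctions $f_!\dashv f^*$ and the Beck--Chevalley equivalences, and they preserve the property of commuting with the $f_!$. The unit and counit of $\W\otimes-\dashv\Fun\cc(\W,-)$, as well as the maps induced by colimit-preserving functors $\W\to\W'$, are $2$-natural and so also commute with the $f_!$.

Since $\Fun\cc(\W,-)$ preserves limits, $\Fun\cc(\W,\uC)$ is a cocomplete $\B$-category. If $\W$ and $\uC$ are presentable, then $\W\otimes\uC$ is a presentable $\B$-category. Indeed, a limit of fibres along the $f^*$ is also their colimit in $\PrL$ along the $f_!$, and $\W\otimes-$ preserves this colimit. Thus $\PrL(\B)$ and $\PrL_\V(\B)$ are left tensored over $\PrL$. For any cocomplete $\uC'$, the spaces of cocontinuous functors satisfy
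\begin{equation}\label{eq:adj}
\Map\cc(\W\otimes\uC,\uC')\simeq\Map\cc\big(\uC,\Fun\cc(\W,\uC')\big).
\end{equation}
\end{cons}

\begin{cons}[Free categories]
For $A\in\B$, define $\uD_A\in\PrL_\V(\B)$ by
\[
\uD_A(Y)=\V\otimes\B_{/Y\times A}.
\]
This is the category of objects, pointed objects, or spectrum objects of $\B_{/Y\times A}$. The \emph{tautological object} $\delta_A\in\uD_A(A)$ is the image of the diagonal $A\to A\times A$ under $\B_{/A\times A}\to\V\otimes\B_{/A\times A}$.
\end{cons}

\begin{lem}[Universal property]\label{free}
If $\uC$ is cocomplete of type $\V$, then evaluation at $\delta_A$ is an equivalence $\Map\cc(\uD_A,\uC)\simeq\uC(A)^\simeq$.
\end{lem}
\begin{proof}
For $\V=\spc$, the $\B$-category $\uD_A$ consists of the presheaves on the $\B$-groupoid $A$, and $\delta_A$ is the Yoneda embedding. The claim is then the universal property of presheaves \cite[Thm.~7.1.1]{MW1}. The other cases follow from \eqref{eq:adj} with $\W=\V$.
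\end{proof}

\section{Weak bounds}\label{sec:bounds}

We fix $\V$ and an object $X\in\B$.

\subsection{Dominated maps}

\begin{defn}
A full subcategory of a category of type $\V$ is \emph{$\V$-thick} if it is closed under retracts, contains the zero object when $\V=\spc_*$, and is a stable subcategory when $\V=\Sp$. For $\uC$ cocomplete of type $\V$ and $P\in\B$, we write
\[
\uC\langle X\rangle(P)\subseteq\uC(P)
\]
for the $\V$-thick subcategory generated by the objects $q^*c$, for all $q\colon P\to X$ and $c\in\uC(X)$.
\end{defn}

These subcategories are preserved by restriction functors and by cocontinuous functors.

\begin{defn}\label{bounddef}
A map $p\colon P\to A$ is \emph{$\V$-dominated by $X$} if $p^*\delta_A\in\uD_A\langle X\rangle(P)$. We call $X$ a \emph{$\V$-bound} if every object of $\B$ has a cover by such maps.
\end{defn}

Being dominated is stable under precomposition, so Recollections \ref{descent} apply to it.

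\begin{lem}[Universality of domination]\label{universal}
Let $p\colon P\to A$ be $\V$-dominated by $X$, and let $\uC$ be cocomplete of type $\V$. Then:
\begin{enumerate}
\item[(1)] $p^*x\in\uC\langle X\rangle(P)$ for every $x\in\uC(A)$.
\item[(2)] The functor $p^*$ lies in the $\V$-thick subcategory of $\Fun\cc(\uC(A),\uC(P))$ generated by the composites $q^*\circ m$, where $q\colon P\to X$ and $m\in\Fun\cc(\uC(A),\uC(X))$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), apply the cocontinuous functor $\uD_A\to\uC$ which sends $\delta_A$ to $x$. For (2), apply (1) to the cocomplete $\B$-category $\Fun\cc(\uC(A),\uC)$, taking for $x$ the identity of $\uC(A)$.
\end{proof}

\begin{obs}\label{reduction}
Part (1) has two consequences. First, every $\spc$-bound is an $\spc_*$-bound, and every $\spc_*$-bound is an $\Sp$-bound. Second, domination is stable under postcomposition, so it suffices to check Definition \ref{bounddef} on a set of generators of $\B$.

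If $\B=\PSh(\T)$, every cover of a representable has a member which admits a section. So in this case $X$ is a $\V$-bound if and only if $\id_t$ is $\V$-dominated by $X$ for each $t\in\T$.
\end{obs}

\subsection{Geometric criteria}

\begin{prop}[Characterisation of dominated maps]\label{geometric}
Let $p\colon P\to A$ be a map in $\B$.
\begin{enumerate}
\item[(1)] $p$ is $\spc$-dominated by $X$ if and only if it is weakly constant over $X$. In particular, the $\spc$-bounds are the weak bounds.
\item[(2)] $p$ is $\spc_*$-dominated by $X$ if and only if there are a map $P\to X$ and a summand $Z$ of $P\times_XP$ such that the diagonal factors through $Z$ and $p\circ\pr_1\simeq p\circ\pr_2$ on $Z$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), the object $p^*\delta_A\in\B_{/P\times A}$ is the graph $\Gamma=(\id,p)\colon P\to P\times A$. Given $q\colon P\to X$, we have
\[
q^*q_!\Gamma\simeq\big((\pr_1,p\circ\pr_2)\colon P\times_XP\to P\times A\big),
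\]
and the unit $\Gamma\to q^*q_!\Gamma$ is the diagonal. Every map $\Gamma\to q^*m$ factors through the unit. So $\Gamma$ is a retract of some $q^*m$ if and only if the unit has a retraction. An endomorphism of $\Gamma$ is in particular an endomorphism of $P$ over $P$, hence invertible. The unit therefore has a retraction if and only if there is any map $q^*q_!\Gamma\to\Gamma$ at all. Such a map is precisely a homotopy $p\circ\pr_1\simeq p\circ\pr_2$.

For (2), we have $p^*\delta_A=\Gamma_+=\Gamma\amalg(P\times A)$. If this is zero, then $P$ is initial and both conditions hold. Otherwise, as before, $p$ is dominated if and only if for some $q$ the unit $\Gamma_+\to(P\times_XP)_+$ has a retraction. Coproducts in $\B$ are disjoint and universal, so a pointed map $(P\times_XP)_+\to\Gamma_+$ amounts to a summand $Z\subseteq P\times_XP$ and a map $Z\to\Gamma$ over $P\times A$. Its composite with the unit is invertible exactly when the diagonal factors through $Z$.
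\end{proof}

\begin{example}
If $P\to X$ is a monomorphism, then every map out of $P$ is weakly constant over $X$. So $X$ is a weak bound if its subobjects generate $\B$, that is, if it is a bound in the classical sense. This applies to the coproduct of any set of generators, so every topos has a weak bound.
\end{example}

\section{Presentability from one fibre}\label{sec:main}

\subsection{Detecting presentability and equivalences}

In this subsection $X$ is a $\V$-bound. Given $A\in\B$, we choose a small diagram of dominated maps $p_\alpha\colon P_\alpha\to A$ with colimit $A$.

\begin{lem}[Generators]\label{generators}
If $\uC$ is cocomplete of type $\V$, then $\uC(A)$ is generated under small colimits by the objects $p_{\alpha!}q^*c$, where $q\colon P_\alpha\to X$ and $c\in\uC(X)$.
\end{lem}
\begin{proof}
The closure of these objects under colimits is $\V$-thick; in the stable case this uses that the collection is closed under shifts. Its preimage under $p_{\alpha!}$ is then $\V$-thick and contains all $q^*c$. By Lemma \ref{universal}(1), the preimage contains $p_\alpha^*x$ for every $x\in\uC(A)$. Now apply \eqref{eq:descent}.
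\end{proof}

\begin{prop}[Detection of presentability]\label{detectpres}
If $\uC$ is cocomplete of type $\V$ and $\uC(X)$ is presentable, then $\uC$ is presentable.
\end{prop}
\begin{proof}
By Theorem \ref{known}, it suffices to show that each $\uC(A)$ is presentable. Call a functor from $\uC(A)$ to large spaces or spectra \emph{tame} if its values are small and it preserves $\lambda$-filtered colimits for some small regular cardinal $\lambda$.

Fix $w\in\uC(P_\alpha)$. The functors $\Phi\in\Fun\cc(\uC(A),\uC(P_\alpha))$ for which $\Hom(w,\Phi(-))$ is tame form a $\V$-thick subcategory. It contains each $q^*\circ m$, because
\[
\Hom(w,q^*m(-))\simeq\Hom(q_!w,m(-))
\]
and $q_!w$ is an object of the presentable category $\uC(X)$. By Lemma \ref{universal}(2) it contains $p_\alpha^*$. Hence $\Map(p_{\alpha!}w,-)$ is tame for every $w$.

Let $g$ run through a small set of objects generating $\uC(X)$ under colimits. By Lemma \ref{generators}, the objects $p_{\alpha!}q^*g$ form a small set generating $\uC(A)$ under colimits. By the previous paragraph they are all $\lambda$-compact for a single $\lambda$, and the mapping spaces out of them are small. The latter property is closed under small colimits, so $\uC(A)$ is locally small.

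The closure $\mathcal G$ of these generators under $\lambda$-small colimits is therefore small and consists of $\lambda$-compact objects. The functor $\mathrm{Ind}_\lambda(\mathcal G)\to\uC(A)$ is fully faithful and preserves small colimits \cite[5.3.5.11, 5.5.1.9]{HTT}, so it is an equivalence.
\end{proof}

\begin{prop}[Detection of equivalences]\label{detectequiv}
Let $F\colon\uC\to\uC'$ be a cocontinuous functor between cocomplete $\B$-categories of type $\V$. If $F$ is an equivalence on the fibre over $X$, then it is an equivalence.
\end{prop}
\begin{proof}
Consider the objects $z\in\uC(P_\alpha)$ such that $\Hom(w,z)\to\Hom(Fw,Fz)$ is an equivalence for all $w$. They form a $\V$-thick subcategory. Since $F$ commutes with $q_!$, the map in question for $z=q^*c$ identifies with $\Hom(q_!w,c)\to\Hom(Fq_!w,Fc)$, which is an equivalence by hypothesis. So the subcategory contains $p_\alpha^*y$ for all $y\in\uC(A)$, by Lemma \ref{universal}(1). By \eqref{eq:descent}, $F$ is fully faithful on the fibre over $A$.

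Its essential image there is consequently closed under colimits. It contains $p_{\alpha!}q^*Fc\simeq F(p_{\alpha!}q^*c)$ for all $c\in\uC(X)$, and so it is everything by Lemma \ref{generators}.
\end{proof}

\subsection{Modules over the convolution category}

Now let $X$ be arbitrary.

\begin{cons}[The convolution algebra]
For $\W\in\PrL$ and $\uC\in\PrL_\V(\B)$, Lemma \ref{free} and \eqref{eq:adj} give
\begin{equation}\label{eq:ev}
\Map\cc(\W\otimes\uD_X,\uC)\simeq\Map_{\PrL}(\W,\uC(X)).
\end{equation}
So $\uD_X$ has an endomorphism algebra $\E_X\in\mathrm{Alg}(\PrL)$, and $\uC(X)$ is a right $\E_X$-module. The underlying category of $\E_X$ is $\uD_X(X)=\V\otimes\B_{/X\times X}$. A span $(f,a)\colon Z\to X\times X$ acts on $\uC(X)$ by $f_!a^*$, and the product is composition of spans. For $X=1$, the action of $\V\otimes\B$ on $\uD_1$ identifies $\E_1$ with $\V\otimes\B$ under its usual product.
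\end{cons}

\begin{prop}[Morita criterion]\label{morita}
Evaluation at $X$ lifts to an equivalence $\PrL_\V(\B)\simeq\RMod_{\E_X}(\PrL)$ if and only if it is conservative on $\PrL_\V(\B)$.
\end{prop}
\begin{proof}
Forgetful functors from modules are conservative, which gives one direction.

For the other we use \cite[Prop.~4.8.5.8]{HA}. It applies to an object $M$ of a category $\mathcal M$ left tensored over $\PrL$, where $\mathcal M$ has geometric realisations and the action preserves them in each variable. Suppose that $-\otimes M$ has a right adjoint $R$ which is conservative and preserves geometric realisations, and that the canonical maps $\W\otimes R(M')\to R(\W\otimes M')$ are equivalences. The conclusion is that $R$ identifies $\mathcal M$ with the right modules over the endomorphism algebra of $M$.

Take $\mathcal M=\PrL_\V(\B)$ and $M=\uD_X$. By \eqref{eq:ev}, $R$ is evaluation at $X$. Colimits and tensors in $\mathcal M$ are computed fibrewise, so all the hypotheses other than conservativity hold for every $X$.
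\end{proof}

\subsection{The obstruction functor}

To prove the converse statements, we encode the failure of domination in an endofunctor. Fix $A\in\B$ and abbreviate $\uD=\uD_A$ and $\delta=\delta_A$.

\begin{prop}[Obstruction functor]\label{obstruction}
There are a $\B$-functor $N\colon\uD\to\uD$ and natural transformations $\eta,o\colon\id\Rightarrow N$ with the following properties.
\begin{enumerate}
\item[(a)] $N$ is fibrewise accessible. It preserves zero objects if $\V=\spc_*$ and is exact if $\V=\Sp$. If $\V\neq\Sp$, its values are $0$-truncated.
\item[(b)] $Ny$ is terminal for every $y\in\uD(X)$.
\item[(c)] If $\eta_\delta,o_\delta\colon\delta\to N\delta$ are homotopic, then $A$ has a cover by maps which are $\V$-dominated by $X$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{A site.} Choose a regular cardinal $\kappa$ such that $\B$ is $\kappa$-compactly generated and the category $\T$ of $\kappa$-compact objects is closed under finite limits and contains $A$ and $X$. Then $\B$ is a left exact localisation of $\PSh(\T)$ \cite[\S6.1.5]{HTT}. For $Y\in\T$ we obtain left exact localisations
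\[
L\colon\Fun\big((\T_{/Y\times A})\op,\V\big)\longrightarrow\uD(Y),
\]
compatible with restriction in $Y$. We write objects of $\T_{/Y\times A}$ as triples $(Z,f,a)$, with $f\colon Z\to Y$ and $a\colon Z\to A$. Since $a^*\delta$ is free on the graph of $a$, the presheaf underlying $y\in\uD(Y)$ is
\[
(Z,f,a)\longmapsto\Hom_{\uD(Z)}(a^*\delta,f^*y).
\]
The category $\uD(Y)$ is $\kappa$-compactly generated by the free objects on $\T_{/Y\times A}$, together with their shifts if $\V=\Sp$. Restriction along maps in $\T$ preserves these generators, and hence preserves $\kappa$-compact objects.

For $Z\in\T$, let $\K(Z)\subseteq\uD\langle X\rangle(Z)$ be the $\V$-thick subcategory generated by the $q^*m$ with $q\colon Z\to X$ and $m\in\uD(X)$ $\kappa$-compact. These subcategories are small, consist of $\kappa$-compact objects, and are preserved by restriction.

\emph{The construction.} For $Y\in\T$ and $y\in\uD(Y)$ we define a presheaf $\widetilde Ny$ on $\T_{/Y\times A}$.

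If $\V\neq\Sp$, let $\widetilde Ny(Z,f,a)$ be the pointed set obtained from $\pi_0\Map(a^*\delta,f^*y)$ by collapsing the subset of maps which factor through an object of $\K(Z)$. If this subset is empty, we add a disjoint base point. The subsets form a subpresheaf, naturally in $y$ and compatibly with restriction in $Y$. So $\widetilde N$ is a $\T$-functor.

If $\V=\Sp$, we use Verdier quotients and put
\[
\widetilde Ny(Z,f,a)=\Hom_{\uD(Z)/\K(Z)}(a^*\delta,f^*y).
\]
To see that this is a $\T$-functor, note that the quotients $\uD(Z)/\K(Z)$ form a $\T$-category receiving a $\T$-functor from $\uD$. Take its parametrised mapping space functor, with the image of $\delta$ in the first variable. This is fibrewise left exact in the second variable, so it lifts uniquely to spectra. By \cite[Thm.~I.3.3]{NS}, we have
\begin{equation}\label{eq:verdier}
\widetilde Ny(Z,f,a)\simeq\mathrm{cofib}\Big(\colim_{k\in\K(Z)_{/f^*y}}\Hom(a^*\delta,k)\longrightarrow\Hom(a^*\delta,f^*y)\Big).
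\end{equation}
In particular these spectra are small.

In all cases there are two natural maps $y\to\widetilde Ny$, namely the quotient map and the constant map to the base point. Put $N=L\widetilde N$, and let $\eta$ and $o$ be induced by these two maps. By Recollections \ref{Bcats}, all of this extends uniquely from $\T$ to $\B$.

\emph{Proof of (a).} The object $a^*\delta$ and all objects of $\K(Z)$ are $\kappa$-compact. So $\widetilde N$ preserves $\kappa$-filtered colimits, by its definition if $\V\neq\Sp$ and by \eqref{eq:verdier} if $\V=\Sp$. The other assertions of (a) are immediate for $\widetilde N$. All of them pass to $N$ on the fibres over $\T$, because $L$ preserves colimits and finite limits. They follow for the remaining fibres by restricting to objects of $\T$.

\emph{Proof of (b).} If $y\in\uD(X)$ is $\kappa$-compact, then $f^*y\in\K(Z)$ for every $f\colon Z\to X$ in $\T$. So $\widetilde Ny$ is terminal. A general $y$ is a $\kappa$-filtered colimit of such objects, and a filtered colimit of terminal objects is terminal.

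\emph{Proof of (c).} Maps out of $\delta$ in $\uD(A)$ are sections over $(A,\id,\id)$. In these terms, $\eta_\delta$ and $o_\delta$ come from two sections of $\widetilde N\delta$: the class of $\id_\delta$, and the base point. Let $E\to A$ be the presheaf of paths between these sections. If $\eta_\delta\simeq o_\delta$, then by left exactness $LE\to A$ has a section. Writing $E$ as a colimit of representables, we find a cover $p_i\colon P_i\to A$ with $P_i\in\T$ on which the two sections are homotopic.

If $\V\neq\Sp$, this says that the identity of $p_i^*\delta$ factors through an object of $\K(P_i)$. If $\V=\Sp$, it says that $p_i^*\delta$ vanishes in the Verdier quotient. Either way $p_i^*\delta$ is a retract of an object of $\K(P_i)$, so $p_i$ is dominated.
\end{proof}

\begin{prop}[Counterexamples]\label{counter}
Suppose that $X$ is not a $\V$-bound. Then there exist:
\begin{enumerate}
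\item[(1)] a functor in $\PrL_\V(\B)$ which is an equivalence on the fibre over $X$ but is not an equivalence;
\item[(2)] a cocomplete $\B$-category of type $\V$ which is not presentable, although its fibre over $X$ is. If $\V\neq\Sp$, its fibres can be taken to be locally small.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $A$ with no cover by dominated maps, and let $N$ be as in Proposition \ref{obstruction}. Then $\eta_\delta\not\simeq o_\delta$. For a possibly large set $I$, form the pullback of $\B$-categories
\[
\uC_I=\uD\times_{(\uD\times\uD)^I}(\uD^{\Delta^1})^I
\]
along $y\mapsto(y,Ny)_{i\in I}$. Its objects are pairs $(y,\sigma)$, where $\sigma$ is a family of maps $\sigma_i\colon y\to Ny$. Let $U\colon\uC_I\to\uD$ be the projection.

The fibres of $\uC_I$ are lax equalisers, so \cite[Prop.~II.1.5]{NS} gives the following. The functor $U$ is conservative and creates fibrewise colimits, and
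\begin{equation}\label{eq:leq}
\Map\big((y,\sigma),(z,\tau)\big)\simeq\mathrm{Eq}\Big(\Map(y,z)\rightrightarrows\prod_{i\in I}\Map(y,Nz)\Big).
\end{equation}
Moreover, the fibres are stable if $\V=\Sp$, and presentable if $I$ is a point. If $\V=\spc_*$, they are pointed by \eqref{eq:leq}, since $N0\simeq0$. If $\V\neq\Sp$, they are locally small by \eqref{eq:leq}, since $Nz$ is $0$-truncated.

For a map $f$ in $\B$, set $f_!(y,\sigma)=(f_!y,\sigma')$, where $\sigma_i'$ is adjoint to
\[
y\xrightarrow{\sigma_i}Ny\longrightarrow Nf^*f_!y\simeq f^*Nf_!y.
\]
Formula \eqref{eq:leq} shows that this defines a left adjoint to $f^*$, and that $U$ commutes with it. As $U$ is conservative, $\uC_I$ inherits from $\uD$ the Beck--Chevalley condition and the preservation of colimits by $f^*$. Thus $\uC_I$ is cocomplete of type $\V$, and $U$ is cocontinuous. By Proposition \ref{obstruction}(b), $U$ is an equivalence on the fibre over $X$.

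Now consider the objects $(\delta,\sigma)\in\uC_I(A)$ with $\sigma\in\{\eta_\delta,o_\delta\}^I$. An equivalence $(\delta,\sigma)\simeq(\delta,\tau)$ gives an automorphism $\varphi$ of $\delta$ with $N(\varphi)\sigma_i\simeq\tau_i\varphi$ for all $i$. Naturality of $\eta$ and $o$ gives $N(\varphi)\sigma_i\simeq\sigma_i\varphi$. Hence $\sigma_i\simeq\tau_i$, and so $\sigma=\tau$. We have found $2^{|I|}$ pairwise inequivalent objects with the same image under $U$.

Taking $I$ to be a point proves (1). For (2), take $I=\mathbf U$. A presentable category is the union of its essentially small subcategories of $\lambda$-compact objects, so it has at most $|\mathbf U|$ equivalence classes of objects. Therefore $\uC_I(A)$ is not presentable.
\end{proof}

\subsection{The characterisation}

\begin{thm}[One-fibre characterisations]\label{main}
Let $\B$ be a topos, $X\in\B$, and $\V\in\{\spc,\spc_*,\Sp\}$. The following are equivalent.
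\begin{enumerate}
\item[(1)] $X$ is a $\V$-bound.
\item[(2)] Every cocomplete $\B$-category of type $\V$ with presentable fibre over $X$ is presentable.
\item[(3)] Every cocontinuous functor between cocomplete $\B$-categories of type $\V$ which is an equivalence on the fibre over $X$ is an equivalence.
\item[(4)] Evaluation at $X$ is conservative on $\PrL_\V(\B)$.
\item[(5)] Evaluation at $X$ lifts to an equivalence $\PrL_\V(\B)\simeq\RMod_{\V\otimes\B_{/X\times X}}(\PrL)$.
\end{enumerate}
For $\V\neq\Sp$, it is equivalent to impose (2) only on $\B$-categories with locally small fibres.
\end{thm}
\begin{proof}
That (1) implies (2) and (3) is Propositions \ref{detectpres} and \ref{detectequiv}. Statement (4) is a special case of (3), and it is equivalent to (5) by Proposition \ref{morita}. By Proposition \ref{counter}, each of (2) and (4) implies (1), and for $\V\neq\Sp$ so does the locally small form of (2).
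\end{proof}

Together with Proposition \ref{geometric}(1), this proves Theorem \ref{thmA}.

\section{Applications}\label{sec:applications}

\subsection{Which fibres are needed}\label{sec:bases}

Let $\T$ be a small category and $S$ a set of objects. Put $X=\coprod_{s\in S}s\in\PSh(\T)$, so that $\uC(X)=\prod_{s\in S}\uC(s)$. By Theorem \ref{main}, $S$ detects presentability in type $\V$ if and only if $X$ is a $\V$-bound.

\begin{cor}[Arbitrary base categories]\label{bases}
\leavevmode
\begin{enumerate}
\item[(1)] $X$ is a weak bound if and only if each $t\in\T$ has a map to some $s\in S$ such that the projections $t\times_st\to t$ are homotopic.
\item[(2)] $X$ is an $\spc_*$-bound if and only if each $t\in\T$ has a map to some $s\in S$ such that the projections are homotopic on a summand of $t\times_st$ containing the diagonal.
\end{enumerate}
\end{cor}
\begin{proof}
A map $t\to X$ factors through a summand $s$, and then $t\times_Xt\simeq t\times_st$. Now combine Observation \ref{reduction} with Proposition \ref{geometric}.
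\end{proof}

If $\T$ is a $1$-category, condition (1) says that every object has a monomorphism to a member of $S$. In the orbit category of a finite group all monomorphisms are invertible, so no orbit can be omitted there.

Recall that $\T$ is \emph{orbital} if pullbacks of representables are finite coproducts of representables, and \emph{atomic} if every map with a section is an equivalence.

\begin{cor}[Atomic orbital base categories]\label{atomic}
Let $\T$ be atomic orbital and $\V\in\{\spc_*,\Sp\}$. Then $X$ is a $\V$-bound if and only if each $t\in\T$ has a map to a member of $S$. In particular, if $\T$ has a terminal object, then global sections detect presentability in type $\V$ and give an equivalence
\[
\PrL_\V(\PSh(\T))\simeq\Mod_{\Fun(\T\op,\V)}(\PrL).
\]
\end{cor}
\begin{proof}
Given $t\to s$, the diagonal factors through a representable summand $r$ of $t\times_st$. The first projection $r\to t$ has a section, so it is an equivalence. Hence the diagonal is a summand inclusion, and Corollary \ref{bases}(2) applies. The stable case follows by Observation \ref{reduction}. Conversely, if there is no map $t\to X$, then $\uD_t\langle X\rangle(t)$ is zero and does not contain $\delta_t$.
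\end{proof}

\begin{example}[Global categories]
Let $\T$ be the category of finite connected groupoids. For $H\leq G$, the pullback $BH\times_{BG}BH$ is a coproduct indexed by double cosets, and the diagonal is a summand. So a pointed $\T$-cocomplete $\T$-category is presentable as soon as its fibres over infinitely many of the groupoids $B\Sigma_n$ are.
\end{example}

\begin{prop}[Tori]\label{tori}
Let $\T$ be the orbit category of a torus $G$. For each of the three choices of $\V$, the object $X$ is a $\V$-bound if and only if each closed subgroup $H$ has finite index in some $K$ with $G/K\in S$.
\end{prop}
\begin{proof}
If $H\leq K$ has finite index, then $G/H\times_{G/K}G/H\simeq G/H\times K/H$, with projections $(x,k)\mapsto x$ and $(x,k)\mapsto xk$. Choosing a path in the connected group $G/H$ from each $k$ to the identity gives an equivariant homotopy between them. So the condition implies that $X$ is a weak bound.

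Suppose that the condition fails for $H$, and put $t=G/H$. By Observation \ref{reduction}, it suffices to show that $\delta_t\notin\uD_t\langle X\rangle(t)$ for $\V=\Sp$. Objects of $\uD_t(t)$ are presheaves of spectra on $\T_{/t\times t}$. Restricting them to the triples $(t,\id,a)$ with $a\in\Map(t,t)=G/H$ gives an exact functor
\[
\rho\colon\uD_t(t)\longrightarrow\Fun(G/H,\Sp).
\]
The homotopy groups of such a local system are modules over the integral domain $\Lambda=\mathbb Z[\pi_1(G/H)]$. The objects $y$ for which the homotopy groups of $\rho(y)$ are torsion $\Lambda$-modules form a thick subcategory. It does not contain $\delta_t$, because $\rho(\delta_t)$ has stalk $\Sigma^\infty_+\Omega(G/H)$, whose $\pi_0$ is free of rank one.

It remains to see that it contains every $q^*m$. The map $q\colon t\to X$ factors through some $G/K\in S$ with $H\leq K$, and $K/H$ has positive dimension. The local system $\rho(q^*m)$ is $a\mapsto m(t,q,a)$. Each $k\in K/H$ is an automorphism of $t$ with $qk=q$, so it gives an equivalence $(t,q,k)\to(t,q,\id)$, continuously in $k$. Thus $\rho(q^*m)$ is constant on $K/H$. The subgroup $\pi_1(K/H)\subseteq\pi_1(G/H)$ contains some $\gamma\neq1$, and $\gamma-1\in\Lambda$ annihilates the homotopy groups of $\rho(q^*m)$.
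\end{proof}

This completes the proof of Theorem \ref{thmB}. Finite groups separate the unpointed criterion from the pointed one. The next example separates the pointed criterion from the stable one.

\begin{example}[Local systems]
Let $\T$ be a connected space with base point $t$, and now take $X=1$. Then $\uD_t(t)=\Fun(\Omega\T,\V)$. So $1$ is an $\Sp$-bound if and only if the local system $\delta_t$, with stalk $\Sigma^\infty_+\Omega^2\T$, lies in the thick subcategory generated by the constant local systems.

This holds for $\T=K(\mathbb Q,3)$. Indeed, the fibre of the map from $\delta_t$ to the constant sphere has stalk $\Sigma H\mathbb Q$, and it is constant because $K(\mathbb Q,2)$ is simply connected. However, $1$ is not an $\spc_*$-bound. As $\Omega\T$ is connected, $t\times t$ has no nontrivial summands, and its two projections are not homotopic since $\Omega\T$ is not contractible.
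\end{example}

\subsection{Modules over the base}

We call a map \emph{weakly constant} if it is so over $1$. The \emph{join} $P*Q$ is the pushout of $P\leftarrow P\times Q\to Q$. It is a symmetric monoidal structure on a topos, whose unit is the initial object. A weakly constant map $P\to A$ extends over $P*P$. The join of an $m$-connected and an $n$-connected object is $(m+n+2)$-connected \cite[\S3.3]{ABFJ}. Hence a join of $r$ objects which are $(-1)$-connected is $(r-2)$-connected.

\begin{thm}[Characterisation of the equivalence with modules]\label{affine}
The embedding $\Mod_\B(\PrL)\hookrightarrow\PrL(\B)$ is an equivalence if and only if every object of $\B$ is covered by weakly constant maps. Moreover:
\begin{enumerate}
\item[(1)] For $\B=\PSh(\T)$, this holds if and only if $\T$ is equivalent to a poset.
\item[(2)] If $\B$ is generated under colimits by truncated objects, it holds if and only if $\B$ is generated under colimits by subterminal objects.
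\end{enumerate}
\end{thm}
\begin{proof}
The embedding of \cite{MW2} is left adjoint to the functor taking global sections with their $\B$-action. A fully faithful left adjoint is an equivalence if and only if its right adjoint is conservative. So the first claim is Theorem \ref{main} for $X=1$. Maps out of subterminal objects are weakly constant, which gives the ``if'' directions of (1) and (2). Assume from now on that $1$ is a weak bound.

For (1), the two projections $t\times t\to t$ are homotopic for each $t$, by Observation \ref{reduction}. A space $M$ for which the projections $M\times M\to M$ are homotopic is empty or contractible. This applies to every $\Map(s,t)$, so $\T$ is a poset.

For (2), let $A$ be $n$-truncated. For any $r$, it is covered by composites $P=P_r\to\cdots\to P_0=A$ of weakly constant maps. Using the extensions $P_{i+1}*P_{i+1}\to P_i$ in turn, such a composite extends over the iterated join $P^{*2^r}$. Let $U$ be the $(-1)$-truncation of $P$. Applying the connectivity estimate in $\B_{/U}$, the map $P^{*2^r}\to U$ is $(2^r-2)$-connected. So for $2^r-2\geq n$ the map $P\to A$ factors through $U$. Thus $A$ has a cover by subterminal objects $U_i$.

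If $n\geq0$, the fibre products $U_{i_0}\times_A\cdots\times_AU_{i_k}$ are $(n-1)$-truncated, and $A$ is their colimit. By induction on $n$, every truncated object lies in the closure of the subterminal objects under colimits.
\end{proof}

\subsection{A topos without local sections}\label{sec:exotic}

The proof of Theorem \ref{affine}(2) suggests that covers by weakly constant maps might always be traded for covers by subterminal objects. We finish by showing that this is false.

\begin{lem}[An infinite weakly constant tower]\label{tower}
There are a nontrivial topos $\X$ and a tower
\[
\cdots\longrightarrow P_2\xrightarrow{t_1}P_1\xrightarrow{t_0}P_0
\]
of $\infty$-connected objects of $\X$ such that $P_0$ has no global section, and such that for each $n$ there is a homotopy $t_n\pr_1\simeq t_n\pr_2$ whose restriction to the diagonal is the identity of $t_n$.
\end{lem}
\begin{proof}
Let $\X$ be the topos of sheaves on the compact Hausdorff space $\prod_{k\geq0}\mathbb{RP}^{2^k}$. Let $E_k\in\X$ be the sheaf of sections of the double cover pulled back from the $k$-th factor. Its class $x_k\in H^1(\X;\mathbb F_2)$ vanishes on $E_k$. We define an infinite join to be the filtered colimit of its finite subjoins, and put
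\[
P_n=E_n*E_{n+1}^{*2}*E_{n+2}^{*4}*\cdots.
\]
So $E_k$ occurs $2^{k-n}$ times in $P_n$ for $k\geq n$. Each $E_k$ is $(-1)$-connected, hence $P_n$ is $\infty$-connected.

The object $P_{n+1}*P_{n+1}$ is the subjoin of $P_n$ which omits $E_n$. Let $t_n$ and $t_n'$ be the resulting two maps $P_{n+1}\to P_n$. The pushout defining the join supplies a homotopy $h\colon t_n\pr_1\simeq t_n'\pr_2$. Its restriction to the diagonal is a homotopy $\ell\colon t_n\simeq t_n'$. Composing $h$ with the inverse of $\ell\,\pr_2$ gives the required homotopy.

Global sections over a compact Hausdorff space preserve filtered colimits \cite[\S7.3.4]{HTT}. So a global section of $P_0$ would factor through some finite join
\[
J_r=E_0*E_1^{*2}*\cdots*E_r^{*2^r}.
\]
If cohomology classes $u$ and $v$ vanish on $E$ and $E'$ respectively, then they lift to $H^*(1,E)$ and $H^*(1,E')$. Their product then lifts to $H^*(1,E*E')$, and so vanishes on $E*E'$. Hence $\prod_{k\leq r}x_k^{2^k}$ vanishes on $J_r$, and it would be zero in $H^*(\X;\mathbb F_2)$ if $J_r$ had a global section. But this class restricts to the top class of $\prod_{k\leq r}\mathbb{RP}^{2^k}$.
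\end{proof}

\begin{thm}[Subterminal objects do not suffice]\label{exotic}
There is a topos $\B$ for which $\Mod_\B(\PrL)\hookrightarrow\PrL(\B)$ is an equivalence, but which contains an object that is not covered by subterminal objects.
\end{thm}
\begin{proof}
Take $\X$ and $(P_n)$ from Lemma \ref{tower}. Let $\mathcal A\subseteq\X$ be the closure of the $P_n$ under finite limits. It is small. It consists of $\infty$-connected objects, since these are the objects which the left exact hypercompletion functor sends to $1$. In particular, every map in $\mathcal A$ is an effective epimorphism in $\X$.

Let $\mathcal R\to\mathcal A$ be the left fibration classified by the left exact functor $\colim_n\Map(P_n,-)$. Then $\mathcal R$ has finite limits, and the projection preserves them. The identity of $P_n$ determines a lift $\bar P_n\in\mathcal R$, and $t_n$ lifts to a map $\bar t_n\colon\bar P_{n+1}\to\bar P_n$. By construction, every object of $\mathcal R$ receives a map from some $\bar P_n$.

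We claim that $\bar t_n\pr_1\simeq\bar t_n\pr_2$ in $\mathcal R$. Both maps lie in the fibre over $\bar t_n$ of the restriction to the diagonal
\[
\Map_{\mathcal R}(\bar P_{n+1}\times\bar P_{n+1},\bar P_n)\longrightarrow\Map_{\mathcal R}(\bar P_{n+1},\bar P_n).
\]
Every morphism of a left fibration is cocartesian, so this fibre is equivalent to the corresponding fibre over $t_n$ formed in $\X$. There the two points are joined by the homotopy of Lemma \ref{tower}. This proves the claim.

Since $\mathcal R$ has pullbacks, the nonempty sieves form a Grothendieck topology on it. Let $\B$ be the topos of sheaves, and let $j\colon\mathcal R\to\B$ be the sheafified Yoneda embedding. The functor $j$ is left exact and sends every map to an effective epimorphism. Every object of $\B$ is covered by objects in the image of $j$, hence by objects $j\bar P_n$, and hence by maps which factor through the weakly constant maps $j\bar t_n$. By Theorem \ref{affine}, the embedding of $\B$-modules is an equivalence.

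A subterminal object of $\B$ which is not initial receives a map from some $jc$. Since $jc\to1$ is an effective epimorphism, that object is terminal. So if $j\bar P_0$ were covered by subterminal objects, it would be initial or have a global section.

Finally, the projection $\mathcal R\to\X$ is left exact and sends every map to an effective epimorphism. By \cite[Prop.~6.2.3.20]{HTT}, it extends to a left exact colimit-preserving functor $\B\to\X$. This functor sends $j\bar P_0$ to $P_0$, which is not initial and has no global section. Hence $j\bar P_0$ is not covered by subterminal objects.
\end{proof}

\end{document}
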